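# Gap and Liouville theorems for Kähler manifolds with nonnegative Ricci curvature

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

In this paper we prove a gap theorem for compact Kähler manifolds with nonnegative Ricci curvature, with a constant that depends only on the dimension. The same $L^2$ estimate also gives a Liouville theorem for plurisubharmonic functions and a gap theorem on noncompact manifolds.

Ni and Tam [N-T1] proved Liouville and gap theorems under nonnegative bisectional curvature, and asked what remains of them when only the Ricci curvature is nonnegative:

*Must a plurisubharmonic function of sub-logarithmic growth be constant? Must the metric be Ricci flat if its scalar curvature is small on average, relative to the scale?*

The second question makes equally good sense on a compact manifold, where the scale is the diameter. Our main result answers it there. We write $\mathcal R$ for the scalar curvature and $\operatorname{Av}_B$ for the average over a set $B$. All manifolds are connected.

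**Theorem 1.** *For each $m$ there is $\varepsilon(m)>0$ with the following property. Let $M^m$ be a compact Kähler manifold with nonnegative Ricci curvature. If*
$$\operatorname{diam}(M)^2\,\operatorname{Av}_M\mathcal R<\varepsilon(m),$$
*then $M$ is Ricci flat.*

There is no lower bound on the volume and no pointwise upper bound on any curvature. The Kähler class need not be rational, and the constant does not depend on the topology or the complex structure. The theorem has the following consequence.

**Corollary.** *Let $M^m$ be a compact Kähler manifold with nonnegative Ricci curvature which is not Ricci flat. Then:*

*(a) the first nonzero eigenvalue of the Laplacian satisfies $\lambda_1\le C(m)\operatorname{Av}_M\mathcal R$;*

*(b) every point lies on a rational curve of area at most $C(m)\operatorname{diam}(M)^2$.*

For $m=1$, part (a) is Hersch's inequality [H], up to the constant. The estimate of Bourguignon, Li and Yau [B-L-Y] bounds $\lambda_1$ by the degree of a holomorphic map to projective space. But a bounded power of $K_M^{-1}$ need not define such a map. On some of Brunella's nine-point blow-ups of $\mathbb P^2$, which carry metrics with $\operatorname{Ric}\ge0$ [Br], no power does.

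If $c_1(M)^m>0$, Theorem 1 follows from the integrality of $c_1^m$, the Khovanskii–Teissier inequality and Bishop's volume bound. The difficulty is the case $c_1^m=0$, where these tools give nothing.

For noncompact $M$, let $r(x)$ be the distance from a fixed point $o$, and let $V(r)$ be the volume of $B_o(r)$.

**Theorem 2.** *Let $M$ be a complete noncompact Kähler manifold with nonnegative Ricci curvature, and let $u$ be a smooth plurisubharmonic function on $M$.*

*(a) If $u$ is an exhaustion, or more generally if some nonempty set $\{u<c\}$ has a relatively compact component, then*
$$\liminf_{r\to\infty}\frac{\sup_{B_o(r)}u}{\log V(r)}>0 .$$
*In particular, $u$ does not have sub-logarithmic growth.*

*(b) If $\Delta u=O(r^{-2})$ and $\limsup_{x\to\infty}u(x)/\log r(x)\le0$, then $u$ is constant.*

**Theorem 3.** *Let $M^m$ be a complete noncompact Kähler manifold with nonnegative Ricci curvature. Assume that $\mathcal R=O(r^{-2})$ and*
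$$\int_0^r s\,\operatorname{Av}_{B_o(s)}\mathcal R\,ds=o(\log r).\tag{0.1}$$
*Then $M$ is Ricci flat in each of the following cases:*

*(i) $V(r)=O(r^4)$, which always holds when $m\le2$;*

*(ii) the Ricci form equals $d\beta$ for a smooth $1$-form $\beta$ with $\liminf_{r\to\infty}\operatorname{Av}_{B_o(r)}|\beta|^2=0$.*

Condition (0.1) is the one used in [N-T1], and the examples $\log(1+|z|^2)$ on $\mathbb C^m$ and a smoothed flat cone show that the logarithmic rates in Theorems 2 and 3 cannot be improved. These two theorems fall short of a full answer to the noncompact questions: our proofs need properness or pointwise decay, and Theorem 3 also needs (i) or (ii).

We now describe earlier work. The first Kähler gap theorem is due to Mok, Siu and Yau [M-S-Y]. Under nonnegative bisectional curvature, Ni and Tam [N-T2] removed the Laplacian bound from their Liouville theorem, and Ni [N2] proved the optimal gap theorem. Liu [L1] obtained the Liouville theorem under nonnegative holomorphic sectional curvature. Ni and Niu [N-N] treated nonnegative orthogonal bisectional curvature together with nonnegative Ricci curvature.

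Under a Ricci bound alone, the closest result we know is Liu's [L2]: if one tangent cone at infinity is Ricci flat, then so is the manifold. It assumes Euclidean volume growth, together with either quadratic curvature decay, or a global Kähler potential and quadratic scalar curvature decay. None of our theorems assumes a lower volume bound.

The proof of Theorem 1 first reduces to a rationally connected manifold, using the structure theorem of Campana, Demailly and Peternell [C-D-P] and a fixed point theorem of Prokhorov and Shramov [P-S]. We then construct a movable divisor whose degree is at most a dimensional multiple of the total scalar curvature. The construction takes determinants of twisted holomorphic forms supplied by the hard Lefschetz theorem. This idea comes from Demailly, Peternell and Schneider [D-P-S] and from Lazić and Peternell [L-P]; here it is carried out with bounded twists. Related ideas appear in the preprint [O], which produces a section of some anticanonical power. We do not use that result.

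The last step is analytic. We show that a movable divisor cannot have small degree, however collapsed the metric is. Theorem 2 comes from a simpler form of the same $L^2$ estimate. Theorem 3 then follows by the Poincaré–Lelong strategy of [M-S-Y] and [N-S-T].

## §1 Estimates for $\bar\partial$ and for the Poisson equation

We write $\omega=\sqrt{-1}g_{\alpha\bar\beta}dz^\alpha\wedge d\bar z^\beta$ and $\Delta=g^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}$. The Ricci form $\rho$ represents $2\pi c_1$, and $\mathcal R=\operatorname{tr}_\omega\rho$.

The first lemma is Hörmander's estimate with an error term, in the form used by Demailly [D].

**Lemma 1.1.** *Let $M$ be a complete Kähler manifold with $\operatorname{Ric}\ge0$. Suppose that a smooth real function $\psi$, a continuous $(1,0)$-form $\theta$ and a number $\delta\ge0$ satisfy*
$$\sqrt{-1}\partial\bar\partial\psi+\delta\omega\ge\sqrt{-1}\,\theta\wedge\bar\theta .$$
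*Let $h$ be smooth with compact support, with $\bar\partial h=a\bar\theta$ for a function $a$ such that $A=\int|a|^2e^{-\psi}<\infty$. Then there is a function $v$ with*
$$\int_M|v|^2e^{-\psi}\le A,\qquad \int_M|\bar\partial(h-v)|^2e^{-\psi}\le\delta A .$$

*Proof.* All norms and adjoints are taken with the weight $e^{-\psi}$. For compactly supported $(0,1)$-forms $\xi$, the Bochner–Kodaira formula gives
$$\int_M|\langle\xi,\bar\theta\rangle|^2e^{-\psi}\le\|\bar\partial\xi\|^2+\|\bar\partial^*\xi\|^2+\delta\|\xi\|^2 .$$
By completeness this holds on $\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$. Let $\xi\in\operatorname{Dom}\bar\partial^*$, and let $\xi_1$ be its orthogonal projection to $\ker\bar\partial$. Then $\bar\partial^*\xi_1=\bar\partial^*\xi$, and so
$$|(\xi,\bar\partial h)|^2=|(\xi_1,\bar\partial h)|^2\le A\left(\|\bar\partial^*\xi\|^2+\delta\|\xi\|^2\right).$$
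The Hahn–Banach theorem gives $v$ and $\alpha$ with $\bar\partial h=\bar\partial v+\sqrt\delta\,\alpha$ and $\|v\|^2+\|\alpha\|^2\le A$. ∎

For the rest of the paper, fix a smooth function $\gamma:\mathbb R\to[0,1]$ with $\gamma=0$ on $(-\infty,-2]$, $\gamma=1$ on $[-1,\infty)$ and $|\gamma'|\le2$. We write $P_t=e^{t\Delta}$.

**Lemma 1.2.** *Let $Z^k$ be a compact Kähler manifold with $\operatorname{Ric}\ge0$ and $\operatorname{diam}Z\le1$. If $\varphi$ is quasi-plurisubharmonic, $\sup\varphi=0$ and $\Delta\varphi\ge-a$, then $\operatorname{Av}_Z(-\varphi)\le C(k)\,a$.*

*Proof.* By Li and Yau [L-Y], the heat kernel at time $1$ is at least $c(k)/\operatorname{Vol}Z$. Since $\varphi\le 0$, we get
$$\varphi\le P_1\varphi+a\le c(k)\operatorname{Av}_Z\varphi+a .$$
Now take the supremum of the left side. ∎

**Lemma 1.3.** *Let $M^m$ be a complete noncompact Kähler manifold with $\operatorname{Ric}\ge0$ which satisfies $\mathcal R=O(r^{-2})$ and (0.1). Then $\Delta u=\mathcal R$ has a smooth solution such that $|u|=o(\log r)$, $|\nabla u|\to0$ at infinity, and*
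$$\liminf_{r\to\infty}G(r)=0,\qquad\text{where } G(r)=r\sup_{B_o(2r)\setminus B_o(r)}|\nabla u| .$$

*Proof.* Put $k(x,s)=\operatorname{Av}_{B_x(s)}\mathcal R$ and $\kappa(r)=r\int_r^\infty k(o,s)\,ds$. Integration by parts in (0.1) shows that $\kappa(r)=o(\log r)$. By Fubini's theorem,
$$\int_1^r\kappa(s)\frac{ds}s\le\int_0^r s\,k(o,s)\,ds+\kappa(r)=o(\log r).\tag{1.1}$$

As in [N-S-T], there is a solution with
$$|\nabla u|(x)\le C\int_0^\infty k(x,s)\,ds .$$
Indeed, one may take $u(x)=\int_0^\infty\big(P_t\mathcal R(o)-P_t\mathcal R(x)\big)\,dt$. The Gaussian bound for the gradient of the heat kernel [L-Y] gives the convergence and the estimate. We have $\Delta u=\mathcal R$ because $P_t\mathcal R\to0$.

Let $r\le r(x)\le2r$ with $r$ large, and let $0<\tau<\frac12$. For $s\le\tau r$ we have $k(x,s)\le Cr^{-2}$. For $s\ge\tau r$, volume comparison gives $k(x,s)\le C(\tau)\,k(o,s+2r)$. Hence
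$$G(r)\le C\tau+C(\tau)\kappa(r),\tag{1.2}$$
where $C$ does not depend on $\tau$. It follows that $|\nabla u|\to0$.

By (1.1), $\liminf\kappa=0$. Since $\tau$ is arbitrary, $\liminf G=0$. Finally, integrate (1.2) along minimal geodesics from $o$ and use (1.1). This gives $\limsup|u|/\log r\le C\tau$ for every $\tau$. ∎

## §2 Proof of the compact gap theorem

Let $(Z^k,\omega)$ be a compact Kähler manifold. For a line bundle or a real divisor $D$, define the normalized degree
$$\mu(D)=\frac{2\pi k\;c_1(D)\cdot[\omega]^{k-1}}{[\omega]^k}.$$
This is the average trace of any form in $2\pi c_1(D)$. In particular $\mu(K_Z^{-1})=\operatorname{Av}_Z\mathcal R$. In Lemmas 2.1–2.3, the constants $C$ and $c$ are positive and depend only on $k$.

**Lemma 2.1.** *Suppose that $\operatorname{Ric}\ge0$ and $\operatorname{diam}Z\le1$. Let $D\ne0$ be an effective integral divisor. Suppose that*
$$\delta[\omega]=2\pi c_1(D+E)$$
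*for some $\delta>0$ and some effective real divisor $E$. Then $\mu(D)\le C\delta^2$.*

*Proof.* Put $d=\mu(D)$, so that $0<d\le k\delta$. We may therefore assume that $\delta$ is smaller than any given dimensional constant. All averages in this proof are over $Z$.

Give $\mathcal O(D)$ a metric whose curvature $\Theta$ has constant trace $d$. Let $s$ be the section defining $D$, normalized by $\sup|s|=1$, and put $w=\log|s|^2$. By the $\partial\bar\partial$-lemma there is a function $w'$, smooth off $E$ and with logarithmic poles along $E$, such that
$$\sqrt{-1}\partial\bar\partial w'=2\pi[E]-\delta\omega+\Theta,\qquad\sup w'=0 .$$
Let $\varphi=w+w'$. Then $\varphi\le w\le0$ and $\delta\omega+\sqrt{-1}\partial\bar\partial\varphi\ge0$. Both $\Delta w$ and $\Delta w'$ are at least $-k\delta$, so Lemma 1.2 gives
$$\operatorname{Vol}\{\varphi\le-1\}\le C\delta\operatorname{Vol}Z.\tag{2.1}$$

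We first construct $f\in W^{1,2}(Z)$ with
$$|\operatorname{Av}f|\ge\frac12,\qquad \operatorname{Av}\frac{|f|^2}{|s|^2}<\infty,\qquad\operatorname{Av}\frac{|\bar\partial f|^2}{|s|^2}\le C\delta^2.\tag{2.2}$$

Choose a smooth convex function $\chi$ which is constant near $-\infty$ and satisfies $\chi(t)=t$ for $t\ge0$. For $j\ge3$ put $\varphi_j=\chi(\varphi+j)-j$. These functions are smooth and nonpositive. They decrease to $\varphi$, agree with $\varphi$ on $\{\varphi\ge-3\}$, and satisfy $\delta\omega+\sqrt{-1}\partial\bar\partial\varphi_j\ge0$. For $\psi_j=\varphi_j+e^{\varphi_j}$ we obtain
$$\sqrt{-1}\partial\bar\partial\psi_j+2\delta\omega\ge\sqrt{-1}\,\theta_j\wedge\bar\theta_j,\qquad\theta_j=e^{\varphi_j/2}\partial\varphi_j .$$

The function $h=\gamma(\varphi)$ is smooth and vanishes near $D$. We have $\bar\partial h=a\bar\theta_j$, where $a=\gamma'(\varphi)e^{-\varphi/2}$ is supported in $\{-2\le\varphi\le-1\}$. By (2.1),
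$$\int|a|^2e^{-\psi_j}\le C\delta\operatorname{Vol}Z .$$
Lemma 1.1 now gives $v_j$ with
$$\operatorname{Av}|v_j|^2e^{-\varphi_j}\le C\delta,\qquad\operatorname{Av}|\bar\partial(h-v_j)|^2e^{-\varphi_j}\le C\delta^2 .$$

On a compact Kähler manifold $\|\partial v\|_{L^2}=\|\bar\partial v\|_{L^2}$. Since $e^{-\varphi_j}\ge1$, a subsequence of $v_j$ converges weakly in $W^{1,2}$ to some $v$. By lower semicontinuity, $v$ satisfies the same two bounds with each fixed weight $e^{-\varphi_i}$. By monotone convergence it satisfies them with the weight $e^{-\varphi}\ge|s|^{-2}\ge 1$. Put $f=h-v$. Then
$$|\operatorname{Av}f|\ge1-C\delta-C\sqrt\delta ,$$
and (2.2) follows.

We now test $f$ against the Poincaré–Lelong formula for $D$. For $t>0$ let $w_t=\log(|s|^2+t)$. From $\Delta|s|^2=|\nabla s|^2-d|s|^2$ we get
$$\Delta w_t=q_t-\frac{d\,|s|^2}{|s|^2+t},\qquad q_t=\frac{t\,|\nabla s|^2}{(|s|^2+t)^2}.$$
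Integrating these two identities gives $\operatorname{Av}|\nabla s|^2\le d$ and $\operatorname{Av}q_t\le d$. Multiplying the second by $f$ and integrating by parts gives
$$d\,\operatorname{Av}\frac{f|s|^2}{|s|^2+t}=\operatorname{Av}\langle\bar\partial f,\bar\partial w_t\rangle+\operatorname{Av}(fq_t).\tag{2.3}$$

Since $|\bar\partial w_t|\le|\nabla s|/|s|$, the first term on the right has modulus at most $C\delta\sqrt d$, by (2.2). The second has modulus at most $\sqrt d\,(\operatorname{Av}|f|^2q_t)^{1/2}$. Now $q_t\to0$ off $D$, and $q_t\le\sup|\nabla s|^2/(4|s|^2)$. So the second term tends to zero as $t\to0$, by (2.2) and dominated convergence.

Thus (2.3) yields $d/2\le C\delta\sqrt d$, which is the assertion. ∎

An exceptional divisor can have arbitrarily small degree. The next lemma shows that the movable divisors we need cannot.

**Lemma 2.2.** *Suppose that $Z$ is projective with $h^{2,0}=0$, $\operatorname{Ric}\ge0$ and $\operatorname{diam}Z\le1$. Let $D\neq0$ and $D'$ be effective integral divisors with no common component, such that $D-D'$ is nef. Then $\mu(D)\ge c$.*

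*Proof.* Let $p:Z'\to Z$ be a projective modification, with $Z'$ smooth, which is an isomorphism outside $D\cap D'$ and which turns the ideal $\mathcal O(-D)+\mathcal O(-D')$ into $\mathcal O(-F)$. Since $D\cap D'$ has codimension at least two, $p_*F=0$.

The divisors $D_1=p^*D-F$ and $D_1'=p^*D'-F$ are effective and disjoint, and their difference is nef. We claim that $D_1$ is nef. A curve not contained in $D_1$ has nonnegative intersection with it. A curve $\Gamma$ contained in $D_1$ misses $D_1'$, so $D_1\cdot\Gamma=(D_1-D_1')\cdot\Gamma\ge0$.

We use Siu's criterion [La, Theorem 2.2.15]: if $\alpha$ and $\beta$ are nef divisor classes on a projective $k$-fold and $\alpha^k>k\,\alpha^{k-1}\cdot\beta$, then $\alpha-\beta$ is big. It extends from rational to real classes by a small ample perturbation.

Because $h^{2,0}=0$, the class $[\omega]$ is a real divisor class. Take
$$\alpha=\delta\,p^*[\omega],\qquad\beta=2\pi c_1(D_1).$$
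By the projection formula, the inequality in Siu's criterion reads $\delta>\mu(D)$. So for $\delta=2\mu(D)$ the class $\alpha-\beta$ is represented by an effective real divisor. Pushing forward to $Z$, we obtain the hypothesis of Lemma 2.1. Hence $\mu(D)\le4C\mu(D)^2$, and $\mu(D)>0$. ∎

**Lemma 2.3.** *Let $Z$ be a rationally connected projective manifold with a Kähler metric such that $\operatorname{Ric}\ge0$ and $\operatorname{Av}_Z\mathcal R>0$. Then there are effective integral divisors $D\ne0$ and $D'$ with no common component, such that $D-D'$ is nef and*
$$\mu(D)\le C\operatorname{Av}_Z\mathcal R .$$

*Proof.* Let $L=K_Z^{-1}$, whose curvature is $\rho\ge0$. The function $j\mapsto\chi(Z,K_Z\otimes L^j)$ is a polynomial of degree at most $k$. Its value at $j=1$ is $\chi(\mathcal O_Z)=1$, so it has at most $k$ zeros. Put $N=2^k+k+1$. For at least $2^k+1$ of the integers $j\in[1,N]$, some group $H^q(Z,K_Z\otimes L^j)$ is nonzero.

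The hard Lefschetz theorem for semipositive line bundles (Enoki, Takegoshi, Mourougane; see [D-P-S]) states that
$$\omega^q\wedge\,:\ H^0(Z,\Omega^{k-q}\otimes L^j)\longrightarrow H^q(Z,K_Z\otimes L^j)$$
is surjective. So for each of these $j$ there is a nonzero section $\sigma_j$ of $\mathcal E\otimes L^j$, where $\mathcal E=\bigoplus_{i=0}^k\Omega^i$ has rank $2^k$.

After choosing a rational trivialization of $L$, the $\sigma_j$ become vectors in a space of dimension $2^k$ over $\mathbb C(Z)$. They are therefore dependent. Choose a minimal dependent family $\sigma_{j_0},\dots,\sigma_{j_l}$, with $j_0<\dots<j_l$ and $1\le l\le2^k$. The products
$$\tau=\sigma_{j_1}\wedge\sigma_{j_2}\wedge\dots\wedge\sigma_{j_l},\qquad\tau'=\sigma_{j_0}\wedge\sigma_{j_2}\wedge\dots\wedge\sigma_{j_l}$$
are nonzero and proportional over $\mathbb C(Z)$. They determine the same saturated subsheaf $\mathcal A\subset\Lambda^l\mathcal E$ of rank one. This sheaf is reflexive, hence a line bundle.

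Thus $\tau$ and $\tau'$ are holomorphic sections of $\mathcal A\otimes L^b$ and $\mathcal A\otimes L^{b'}$, where
$$b=j_1+\dots+j_l\le2^kN,\qquad b-b'=j_1-j_0\ge1 .$$
Let $D$ and $D'$ be their zero divisors, with the common part removed. Then $D-D'$ is linearly equivalent to $(b-b')L$, which is nef. Also $\mu(D)\ge\mu(L)>0$, so $D\neq0$.

The mean curvature endomorphism of $\Omega^1$ is $-\operatorname{Ric}\le0$. Hence that of $\Lambda^l\mathcal E$ is also nonpositive. The Chern–Weil formula for saturated subsheaves [K, Chapter V] gives $\mu(\mathcal A)\le0$. Therefore
$$\mu(D)\le\mu(\mathcal A)+b\,\mu(L)\le2^kN\operatorname{Av}_Z\mathcal R .\qquad∎$$

It remains to pass from $M$ to a rationally connected manifold without losing control of the diameter. We quote two results.

- By [C-D-P, Theorem 1.4 and §4], the universal cover of a compact Kähler manifold $M$ with $\operatorname{Ric}\ge0$ splits holomorphically and isometrically as $Y\times Z$. Here $Y$ is Ricci flat, and $Z$, the product of the de Rham factors which are not Ricci flat, is projective and rationally connected. Moreover, $\pi_1(M)$ has an abelian subgroup of finite index.
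- For each $k$ there is a number $J(k)$ such that every finite group of automorphisms of a rationally connected projective $k$-fold has a subgroup of index at most $J(k)$ with a fixed point. This is [P-S, Theorem 4.2]. The boundedness of Fano varieties assumed there was proved by Birkar [Bi].

**Lemma 2.4.** *If $M$ is not Ricci flat, then $k=\dim Z\ge1$, and*
$$\operatorname{Av}_Z\mathcal R=\operatorname{Av}_M\mathcal R,\qquad\operatorname{diam}Z\le4J(k)\operatorname{diam}M .$$

*Proof.* Since $Y$ is Ricci flat, $k\ge1$. The group $\Gamma=\pi_1(M)$ preserves the splitting. It acts properly and cocompactly on $Y$, because $Z$ is compact. Choose $\phi\in C_c(Y)$ whose $\Gamma$-translates sum to $1$. For every continuous $\Gamma$-invariant function $f$ on $Z$,
$$\int_Mf=\int_Y\phi\int_Zf .$$
Taking $f=1$ and $f=\mathcal R$ gives the equality of averages.

Let $H$ be the closure of the image of $\Gamma$ in the compact Lie group of holomorphic isometries of $Z$. It has an abelian subgroup of finite index, so its identity component is a torus $T$. As for any compact Lie group, there is a finite subgroup $F$ meeting every component of $H$. Let $T[i!]$ be the subgroup of $i!$-torsion points of $T$. The groups $F_i=F\cdot T[i!]$ are finite, and their increasing union is dense in $H$.

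Put $d=\operatorname{diam}M$. Every $H$-orbit is $d$-dense in $Z$. Hence for large $i$, every $F_i$-orbit is $2d$-dense. By the fixed point theorem, some $F_i$-orbit has at most $J(k)$ points. So $Z$ is covered by $J(k)$ closed balls of radius $2d$. A minimal geodesic has length at most $4d$ inside each of these balls, which gives the diameter bound. ∎

*Proof of Theorem 1.* Suppose that $M$ is not Ricci flat, and let $Z$ be as in Lemma 2.4. It has $h^{2,0}=0$, being rationally connected. Rescale so that $\operatorname{diam}Z=1$. Apply Lemma 2.2 to the divisors given by Lemma 2.3:
$$c\le\mu(D)\le C\operatorname{Av}_Z\mathcal R .$$
By Lemma 2.4,
$$\operatorname{diam}(M)^2\operatorname{Av}_M\mathcal R\ge\frac{c}{16\,C\,J(k)^2}.$$
Let $\varepsilon(m)$ be the minimum of the right side over $1\le k\le m$. ∎

*Proof of the Corollary.* Part (a) follows from Theorem 1 and Cheng's estimate $\lambda_1\le C(m)\operatorname{diam}(M)^{-2}$ [C].

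For (b) we use the theorem of Miyaoka and Mori [M-M, Theorem 5]. If $B\subset Z$ is an irreducible curve with $K_Z\cdot B<0$, then through each point of $B$ there passes a rational curve $\Gamma$ with
$$[\omega]\cdot\Gamma\le2k\,\frac{[\omega]\cdot B}{-K_Z\cdot B}.$$
Given a point of $Z$, let $B$ be a complete intersection through it of divisors in a large multiple of a rational class close to $[\omega]$. The right side is then close to $4\pi k^2/\operatorname{Av}_Z\mathcal R$. By Theorem 1 and Lemma 2.4, this is at most $C(m)\operatorname{diam}(M)^2$. Now project the curves $\{y\}\times\Gamma$ to $M$. ∎

**Remarks.** 1. Nonnegative scalar curvature does not suffice in Theorem 1. The product of a round sphere and a compact hyperbolic surface of opposite curvature is scalar flat.

2. The diameter cannot be replaced by the length scale $\operatorname{Vol}(M)^{1/2m}$. This is shown by the product of a round sphere and a small flat torus.

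## §3 Proof of Theorems 2 and 3

Put $\mathcal M(r)=\sup_{B_o(r)}u$.

*Proof of Theorem 2.* (a) Let $\Omega$ be a relatively compact component of $\{u<c\}$. After an increasing affine change of $u$, we may assume that $c=0$ and $\inf_\Omega u<-3$. Put $h=1-\gamma(u)$ on $\Omega$ and $h=0$ elsewhere. This function is smooth with compact support.

Given $\Lambda>0$, choose a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,-3]$, $\chi''\ge\Lambda$ on $[-2,-1]$, and $0\le\chi'\le3\Lambda$. Apply Lemma 1.1 with
$$\psi=\chi(u)\ge0,\qquad\theta=\sqrt{\chi''(u)}\,\partial u,\qquad\delta=0 .$$
We obtain a holomorphic function $f=h-v$ with
$$\int_M|v|^2e^{-\psi}\le\frac{4\operatorname{Vol}\Omega}{\Lambda}.$$
Fix $\Lambda$ so large that the right side is less than the volume of $\Omega\cap\{u<-3\}$. On that set $h=1$ and $\psi=0$. Hence $f\not\equiv0$. Also $\int|f|^2e^{-\psi}<\infty$.

Choose $x$ with $f(x)\ne0$. For large $r$, the mean value inequality of Li and Schoen [L-S] gives
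$$0<|f(x)|^2\le C\operatorname{Av}_{B_o(r)}|f|^2\le\frac{C'\,e^{3\Lambda(\mathcal M(r)+3)}}{V(r)} .$$
Thus $3\Lambda\,\mathcal M(r)\ge\log V(r)-C''$. Since $V(r)\ge cr$ by the volume estimate of Calabi and Yau, (a) follows.

(b) Suppose that $u(x_1)<u(x_2)$ for some points $x_1,x_2$. The growth assumption gives radii $r_j\to\infty$ with
$$e_j=\mathcal M(8r_j)-\mathcal M(r_j)\to0 .$$
The function $w=\mathcal M(8r_j)-u$ is nonnegative and superharmonic on $B_o(8r_j)$.

We use two standard consequences of Moser iteration under $\operatorname{Ric}\ge0$; see [S]. First, the weak Harnack inequality gives $p=p(m)>0$ with
$$\left(\operatorname{Av}_{B_o(3r_j)}w^p\right)^{1/p}\le C\inf_{B_o(3r_j)}w\le Ce_j .$$
Second, let $x\in\partial B_o(2r_j)$ and $0<\tau<1$. On $B_x(\tau r_j)$ we have $\Delta w\ge-Cr_j^{-2}$. The local maximum principle and volume comparison give
$$w(x)\le C\left(\operatorname{Av}_{B_x(\tau r_j)}w^p\right)^{1/p}+C\tau^2\le C(\tau)\,e_j+C\tau^2 .$$

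Let $j\to\infty$ and then $\tau\to0$. We find that
$$\liminf_{j\to\infty}\ \inf_{\partial B_o(2r_j)}u\ge u(x_2).$$
So for $u(x_1)<c<u(x_2)$, the component of $\{u<c\}$ containing $x_1$ is relatively compact. This contradicts (a). ∎

*Proof of Theorem 3.* Let $u$ be the solution of $\Delta u=\mathcal R$ given by Lemma 1.3, and put
$$\eta=\rho-\sqrt{-1}\partial\bar\partial u .$$
This real $(1,1)$-form is closed and has trace zero. It is enough to prove that $\eta=0$. For then $u$ is plurisubharmonic, $\Delta u=O(r^{-2})$ and $u=o(\log r)$. By Theorem 2(b), $u$ is constant, and so $\rho=0$. If $m=1$, then $\eta=0$ automatically, so assume $m\ge2$.

*Case (i).* Since $\eta$ has trace zero, $\eta^2\wedge\omega^{m-2}=-c_m|\eta|^2\omega^m$ with $c_m>0$. Since $\rho\ge0$, we have $\rho^2\wedge\omega^{m-2}\ge0$. Therefore
$$c_m|\eta|^2\omega^m\le(\rho^2-\eta^2)\wedge\omega^{m-2}=\sqrt{-1}\partial\bar\partial u\wedge(\rho+\eta)\wedge\omega^{m-2}.$$
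Let $\zeta$ be a cutoff function, equal to $1$ on $B_o(r)$, supported in $B_o(2r)$, with $|\nabla\zeta|\le2/r$. Multiply by $\zeta^2$ and integrate by parts:
$$\int\zeta^2|\eta|^2\le C\int\zeta\,|\nabla\zeta|\,|\nabla u|\,(\mathcal R+|\eta|).$$
Absorb the term containing $\eta$, and use $\mathcal R\le Cr^{-2}$ on the support of $\nabla\zeta$. This gives
$$\int_{B_o(r)}|\eta|^2\le C\,\frac{V(2r)}{r^4}\left(G(r)+G(r)^2\right).$$
By (i) and Lemma 1.3, the right side tends to zero along a sequence $r\to\infty$. Hence $\eta=0$.

*Case (ii).* Normalize $d^c$ by $dd^c=\sqrt{-1}\partial\bar\partial$, and let $\xi=\beta-d^cu$. Then $d\xi=\eta$. Since $|\nabla u|\to0$ and $M$ has infinite volume, there are radii $r_j\to\infty$ with $\operatorname{Av}_{B_o(r_j)}|\xi|^2\to0$.

Let $\xi_j=\xi-df_j$, where $f_j\in W^{1,2}_0(B_o(r_j))$ minimizes the $L^2$ norm of $\xi-df_j$. Then $d^*\xi_j=0$ and $d\xi_j=\eta$. A closed $(1,1)$-form of trace zero is coclosed, so $\xi_j$ is harmonic for the Hodge Laplacian.

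By the Bochner formula, $|\xi_j|^2$ is subharmonic. The mean value inequality gives
$$\sup_{B_o(r_j/2)}|\xi_j|^2\le C\operatorname{Av}_{B_o(r_j)}|\xi|^2\to0 .$$
Thus $\eta=d\xi_j\to0$ in the sense of distributions, and $\eta=0$. ∎
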